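\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\title{A short proof of the Markov theorem for transversal links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Orevkov--Shevchishin and Wrinkle
that transversal isotopy of closed braids is generated by conjugations and
positive Markov moves. The given isotopy is corrected by two small rotations
about the braid axis; no analysis of Reidemeister moves is needed.
\end{abstract}

\maketitle

Every oriented link in $\RR^3$ can be presented as a closed braid (Alexander
\cite{Al}). The presentation is unique up to conjugations in the braid groups
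$B_n$ and the \emph{positive} and \emph{negative Markov moves}, which relate
$b\in B_n$ to $b\sigma_n$ and to $b\sigma_n^{-1}$ in $B_{n+1}$ (Markov
\cite{Ma}). For links transversal to the standard contact structure, the
existence of a braid presentation is due to Bennequin \cite{Be}. The uniqueness
statement is due to Orevkov and Shevchishin \cite{OS} and, independently, to
Wrinkle \cite{Wr}; according to \cite{OS}, V.~Ginzburg had announced it earlier.

\begin{theorem}
The transversal links defined by two braids are transversally isotopic if and
only if the braids are related by a finite sequence of conjugations, positive
Markov moves, and inverses of positive Markov moves.
\end{theorem}

The proof in \cite{OS} brings the isotopy to a normal form near the axis and then
removes its unbraided zones by induction, treating tangencies, triple points and
the several kinds of crossings anew at each step. The proof in \cite{Wr} uses
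braid foliations and arc presentations. A third proof, by Ng and Thurston
\cite{NT}, goes through grid diagrams. It relies on the description of
transversal links by Legendrian ones \cite{EFM}, on the grid moves for Legendrian
isotopy \cite{OST}, and on the comparison of two closure constructions
\cite{KN}. The proof below uses none of this. Besides the correspondence between
closed braids and conjugacy classes, it needs only calculus and one dimension
count.

Our starting point is that of \cite{Be} and \cite{OS}. From these papers we take
bad points and their shadows, the pulling of an unshadowed bad arc across the
axis, and the idea of escaping from shadows by a small change of the angular
coordinate (``wrinkling''). Two things appear to be new. We let the change of
angle be governed by a single function of height and time, which solves a
differential equation; this removes all shadows from the bad points at once
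(Lemma~\ref{expose}). We then put the bad points at different heights
(Lemma~\ref{separate}), so that they can all be braided simultaneously. The rapid
oscillations used for the latter are a familiar device of convex integration
\cite{Gr}. The plan of showing that a braiding procedure does not depend on the
choices made is common to several proofs of the classical theorem, such as
\cite{Mo} and \cite{LR}.

\medskip
We fix the notation. Write $\RR^3=\CC\times\RR$, with coordinates
$w=x+iy=re^{i\theta}$ and $z$. We call $z$ the \emph{height} and the line $w=0$
the \emph{axis}. A \emph{link} is a smooth embedding $(w,z)\colon S\to\RR^3$,
where $S$ is a finite union of oriented circles. A prime denotes the derivative
in a positively oriented parameter $s$ on $S$. Put
$$
\mu=xy'-yx',
$$
so that $\mu=r^2\theta'$ off the axis and $\mu=0$ on it. The standard contact form
is $dz+x\,dy-y\,dx$. Accordingly, a link is \emph{transversal} if $z'+\mu>0$. It
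is a \emph{geometric braid} if $\mu>0$.

Isotopy classes of geometric braids with $n$ strings correspond bijectively to
conjugacy classes in $B_n$ (see \cite[Chapter 2]{KT}). We read the braid from the
projection to the $w$-plane, seen from above, and number the strings towards the
origin. Any compact family of geometric braids becomes transversal when $z$ is
multiplied by a small $\lambda>0$, and a transversal geometric braid remains
transversal for all $\lambda\in(0,1]$. Hence a conjugacy class has transversal
geometric representatives, and they are all transversally isotopic. This is the
transversal link meant in the Theorem. We call two braids, algebraic or
geometric, \emph{equivalent} if they are related by the moves listed there.

An \emph{isotopy} is a smooth map $(w,z)\colon S\times I\to\RR^3$, $I=[0,1]$, which
is a link $L_t=(w_t,z_t)$ at each time $t\in I$. The following terms apply to
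points of $S$ in the case of a link, and to points of $S\times I$ in the case of
an isotopy.

\begin{definition}
A point is \emph{bad} if $\mu\le0$ there, and \emph{ascending} if $z'>0$ there. A
\emph{level pair} $(p,q)$ consists of two distinct points with the same height
and the same time. The point $p$ is \emph{shadowed} if there is a level pair
$(p,q)$ such that $w(q)$ lies on the segment $[0,w(p)]$. A point is \emph{free}
if it is ascending and not shadowed.

A link is \emph{exposed} if all its bad points are free. It is a \emph{pre-braid}
if, in addition, no two bad points have the same height.
\end{definition}

We shall show that pre-braids are as good as braids (Lemmas \ref{braiding} and
\ref{prebraid}), that exposed links can be traded for pre-braids
(Lemma~\ref{separate}), and that transversal links can be traded for exposed ones
(Lemma~\ref{expose}).

One observation is used throughout. Let $C$ be a compact set of ascending points.
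A small neighborhood of an ascending point contains no level pair, so
\emph{the level pairs $(p,q)$ with $p\in C$ form a compact set}. Consequently:
\begin{enumerate}
\item[(a)] On these pairs $|w(p)-w(q)|$ has a positive lower bound. If all points
of $C$ are free, so does the distance from $w(q)$ to $[0,w(p)]$.
\item[(b)] The set of free points is open.
\end{enumerate}

\begin{definition}
A \emph{patch} for a link $L=(w,z)$ is a finite, possibly empty, union
$A\subset S$ of disjoint closed arcs such that all points of $A$ are free, $z$ is
injective on $A$, and all bad points lie in the interior of $A$. A \emph{braiding
of $L$ along $A$} is a geometric braid $(\hat w,z)$ such that $\hat w-w$ is
supported in the interior of $A$ and the points of $A$ are free for $(\hat w,z)$
too.
\end{definition}

\begin{lemma}\label{braiding}
Let $A$ be a patch for a link $L$.
\begin{enumerate}
\item[(i)] Braidings of $L$ along $A$ exist, and any two of them are equivalent.
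\item[(ii)] If $L$ is transversal, each of them is transversally isotopic to $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in A$, let $D_p$ be the set of $v\in\CC$ such that $w(q)\notin[0,v]$ for
all level pairs $(p,q)$. It is star-shaped about $0$ and contains $w(p)$. By (a),
it contains a disc $|v|<\eps$ independent of $p$. All the points $q$ in question
lie outside $A$. So if we alter $w$ inside $A$, keeping $w(p)\in D_p$, we again
get a link for which the points of $A$ are free. The braidings are exactly the
alterations of this kind with $\mu>0$.

Let $A_0$ be obtained by shortening the arcs of $A$ slightly at both ends, with
the bad points still in its interior. By \emph{shrinking} we mean multiplying $w$
by a smooth function $f\colon S\to(0,1]$ which is a small constant on $A_0$, with
$1-f$ supported in the interior of $A$. This multiplies $\mu$ by $f^2$ and
preserves the condition $w(p)\in D_p$. It can be done gradually, using the
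factors $1-u+uf$, $0\le u\le 1$.

(i) On each arc of $A_0$, replace $w$ by any curve in $\CC\setminus\{0\}$ which
has $\theta'>0$ and joins smoothly with $w$ at the ends. Such a curve exists
because it may turn around $0$ as often as we like. Shrinking the result gives a
braiding.

Given two braidings, choose $A_0$ so that they coincide outside it, and shrink
both until $r<\eps$ on $A_0$. On each arc of $A$, their increments of $\theta$
differ by a multiple of $2\pi$. If the increments agree on all arcs, linear
interpolation of $r$ and $\theta$ is an isotopy of geometric braids. It therefore
suffices to show that the increment of a braiding on any one arc can be raised by
$2\pi$ at the cost of a positive Markov move.

By decreasing $r$ on this arc, we obtain a subarc $J$ and a number $r_0$ with the
following properties: along $J$, the angle $\theta$ grows by less than $2\pi$,
while $r$ strictly decreases from $r_0$ and then strictly increases back to
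$r_0$; on the rest of the link, $r>r_0$. Add to $\theta$ a smooth nondecreasing
function which rises from $0$ to $2\pi$ in the interior of $J$. The result is
again a braiding. Consider the two points of $J$ with a given value of $r$. As
this value runs from its minimum to $r_0$, the difference of their new angles
increases strictly from $0$ to a number in $(2\pi,4\pi)$. So the projection of
$J$ acquires exactly one crossing, which closes a new innermost loop around the
origin. Both branches run counterclockwise, and the one moving outwards is on top
because $z'>0$. Thus the crossing is positive, and we have performed the move
$b\mapsto b\sigma_n$, where $b$ is the old braid read from a ray through $J$.

(ii) A braiding $(\hat w,z)$ is transversal, since $z'>0$ and $\mu>0$ on $A$.
Choose $A_0$ so that $\hat w=w$ outside it. Shrinking keeps both links
transversal, because $z'>0$ and $z'+\mu>0$ imply $z'+f^2\mu>0$. After it, both
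$fw$ and $f\hat w$ are $C^1$-small on $A_0$. Their linear interpolation then has
$r<\eps$ and $z'+\mu>0$ on $A_0$, so it is a transversal isotopy.
\end{proof}

\begin{lemma}\label{prebraid}
Two geometric braids joined by an isotopy of pre-braids are equivalent.
\end{lemma}

\begin{proof}
The bad points of a pre-braid $L$ form a compact set. By (b) and the compactness
of level pairs, a small neighborhood of this set consists of free points and
contains no level pair. It contains no whole circle of $S$, since $z'>0$ on it.
Hence $L$ has a patch, and the intersection of two patches contains a third one.
A braiding along a patch is also a braiding along any larger patch. So, by
Lemma~\ref{braiding}, all braidings of $L$ lie in one equivalence class $[L]$. If
$L$ is a geometric braid, this is the class of $L$ itself.

Now let $\{L_t\}$ be an isotopy of pre-braids, and let $(\hat w,z_\tau)$ be a
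braiding of $L_\tau$ along $A$. For $t$ close to $\tau$, the set $A$ is a patch
for $L_t$, again by (b) and compactness. For such $t$ the links
$(\hat w+w_t-w_\tau,\,z_t)$ form an isotopy of geometric braids, and by (b) they
are braidings of $L_t$ along $A$. Thus $[L_t]$ is locally constant, and
$[L_0]=[L_1]$.
\end{proof}

To \emph{rotate} an isotopy by a smooth function $\psi\colon S\times I\to\RR$ is
to replace $w$ by $e^{i\psi}w$. This leaves $r$, $z$ and the level pairs
unchanged, and replaces $\mu$ by
\begin{equation}\label{rot}
\tilde\mu=\mu+r^2\psi'.
\end{equation}
Let $C$ be a compact set of ascending points. By (a), rotation by any $\psi$
supported in $C$, with $\max|\psi|$ small enough, gives an isotopy again. If
moreover all points of $C$ are free, they remain free. No bound on $\psi'$ is
needed for this.

\begin{lemma}\label{separate}
Two geometric braids joined by an isotopy of exposed links are also joined by an
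isotopy of pre-braids.
\end{lemma}

\begin{proof}
The set $V$ of bad points is a compact subset of $S\times(0,1)$. Cover it by the
interiors of closed rectangles $Q_1,\dots,Q_k\subset S\times(0,1)$, each a
product of an arc and an interval, which consist of free points. No single
rectangle contains a level pair. Put $Q=\bigcup Q_j$. If both points of a level
pair lie in $Q$, then neither is on the axis, for it would shadow the other. By
compactness, there is $\rho>0$ such that $r\ge\rho$ at both points of every such
pair.

Choose smooth functions $\chi_j\ge0$ supported in $Q_j$, with $\sum\chi_j>0$ on
$V$. For a large constant $M$ we have
\begin{equation}\label{big}
\mu+M\rho^2z'\sum\chi_j>0\quad\text{on } S\times I.
\end{equation}
Let $g_j\colon\RR\to\RR$ be a smooth $1$-periodic function whose derivative
$\dot g_j$ equals $1$ outside $\bigl(\frac{j-1}k,\frac jk\bigr)+\mathbb Z$. At any
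real number, at most one of the $\dot g_j$ differs from $1$. Rotate the isotopy by
$$
\psi=\frac MN\sum\chi_j\,g_j(Nz).
$$
For large $N$ we get an isotopy with the same ends, in which the points of $Q$
are still free. Its bad points lie in $Q$, so its links are exposed. By
\eqref{rot},
$$
\tilde\mu=\mu+Mr^2z'\sum\chi_j\,\dot g_j(Nz)+O(1/N)
$$
uniformly on $S\times I$.

Consider a level pair in $Q$. At its height, at most one index $j$ has
$\dot g_j(Nz)\ne1$, and at most one point of the pair lies in the corresponding
$Q_j$. So at one of the two points we have $\sum\chi_j\dot g_j(Nz)=\sum\chi_j$,
as well as $r\ge\rho$. By \eqref{big}, $\tilde\mu>0$ at that point once $N$
exceeds a bound independent of the pair. Hence no level pair consists of two bad
points.
\end{proof}

\begin{lemma}\label{expose}
Two geometric braids joined by a transversal isotopy are also joined by an
isotopy of exposed links.
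\end{lemma}

\begin{proof}
Geometric braids are exposed, so we are free to change the ends by isotopies of
geometric braids. After a dilation $(w,z)\mapsto(\lambda w,\lambda^2z)$ we have
$r\le1$.

Near a level pair $(p,q)$ of ascending points, the two branches of the link are
graphs $w=v_1(z)$ and $w=v_2(z)$. We may assume that
\begin{equation}\label{generic}
\text{the zeros of every such function } F(z)=\operatorname{Im}(\bar v_1v_2)
\text{ are isolated.}
\end{equation}
Indeed, $v_1$ and $v_2$ do not vanish together. So equality of times, equality of
heights, and $F=F_z=F_{zz}=0$ are five independent conditions on the $2$-jets of
the isotopy at $p$ and $q$, whereas $(p,q)$ ranges over a $4$-manifold. The
multijet of a generic map is transverse to a given submanifold
\cite[Chapter II, Theorem 4.13]{GG}. Hence after a $C^\infty$-small perturbation
the five conditions never hold together, which gives \eqref{generic}.

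Let $V\subset S\times(0,1)$ be the set of bad points, and let
$m=\min(z'+\mu)>0$. Then $z'\ge m$ on $V$. By (a), there is $K>0$ such that
\begin{equation}\label{K}
K\,r(p)^2\ge1\quad\text{for every level pair $(p,q)$ with $p\in V$ and }
r(q)\le r(p).
\end{equation}
Put $c=m/(2+2K)$. Choose a smooth function $\chi\colon S\times I\to[0,1]$ which
is supported in the set of ascending points and equals $1$ wherever $z'\ge c$. In
particular, $\chi=1$ near $V$. Fix $\delta>0$ so small that $\delta|\chi'|<m/2$
and that rotation by any $\psi$ with $0\le\psi\le\delta\chi$ gives an isotopy.

We shall rotate by $\psi=\chi\,h(z,t)$, where $h$ is small and nondecreasing in
$z$, and has slope $K$ at each height where a point of $V$ ends up shadowed. These
heights depend on $h$ itself. So let $\Gamma$ be the set of triples
$(\zeta,a,t)\in\RR\times[0,\delta]\times I$ such that, after rotation by $a\chi$,
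some point of $V$ with height $\zeta$ and time $t$ is shadowed. It is compact,
since the level pairs $(p,q)$ with $p\in V$ form a compact set.

\smallskip
\emph{Step 1. If $t\in I$ and $h\colon\RR\to\RR$ is nondecreasing and
$K$-Lipschitz, then $(\zeta,h(\zeta),t)\in\Gamma$ for only finitely many $\zeta$.}

Suppose not. Then there are level pairs $(p_\nu,q_\nu)$ at time $t$, with
$p_\nu\in V$ and with distinct heights $\zeta_\nu$, such that
$0\le h(\zeta_\nu)\le\delta$ and $q_\nu$ shadows $p_\nu$ after rotation by
$h(\zeta_\nu)\chi$. Passing to a subsequence, we may assume that they converge to
a level pair $(p,q)$ of height $\zeta\ne\zeta_\nu$, and that
$$
\frac{h(\zeta_\nu)-h(\zeta)}{\zeta_\nu-\zeta}\longrightarrow\ell\in[0,K].
$$
If $z'(q)>c$, then $\chi=1$ near both $p$ and $q$. The two branches are then
rotated equally, so $F(\zeta_\nu)=0$ for large $\nu$, contrary to
\eqref{generic}.

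Thus $z'(q)\le c<m$. This gives $\mu(q)>0$, so $0<r(q)\le r(p)$. For suitable
local branches of $\theta$ and large $\nu$, we have
$$
\theta(q_\nu)+\chi(q_\nu)h(\zeta_\nu)=\theta(p_\nu)+h(\zeta_\nu).
$$
Subtract the limiting equality, divide by $s(q_\nu)-s(q)$, and let
$\nu\to\infty$. Writing $\omega=\theta'(p)/z'(p)$, we get
$$
\theta'(q)+\chi'(q)h(\zeta)=\kappa\,z'(q),\qquad\text{where }
\kappa=\omega+\bigl(1-\chi(q)\bigr)\ell .
$$
Since $p$ is bad, $\omega\le0$, and so $\omega\le\kappa\le K$. Transversality at
$p$ and the inequalities $r(q)\le r(p)\le 1$ give
$$
0<1+r(p)^2\omega\le1+r(q)^2\kappa\le1+K .
$$
Therefore, at the point $q$,
$$
m\le z'+r^2\theta'=(1+r^2\kappa)\,z'-r^2\chi'h(\zeta)<(1+K)\,c+\frac m2=m,
$$
a contradiction.

\smallskip
\emph{Step 2. There is a smooth function $h\colon\RR\times I\to[0,\delta]$,
vanishing for $t=0,1$, such that $\partial h/\partial\zeta\ge0$ everywhere and
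$\partial h/\partial\zeta=K$ whenever $(\zeta,h(\zeta,t),t)\in\Gamma$.}

For $\nu=1,2,\dots$, choose a smooth function
$\varphi_\nu\colon\RR^2\times I\to[0,K]$ which equals $K$ on $\Gamma$ and vanishes
outside the $1/\nu$-neighborhood of $\Gamma$. Let $h_\nu(\zeta,t)$ be the solution
of
$$
\frac{\partial h_\nu}{\partial\zeta}=\varphi_\nu(\zeta,h_\nu,t),\qquad
h_\nu=0\ \text{ for }\ \zeta\le\min z-1 .
$$
The set $\Gamma$ has no points with $t=0,1$, so $h_\nu$ vanishes at these times
for large $\nu$. It remains to check that $h_\nu\le\delta$ for large $\nu$.

Otherwise, along a subsequence, there are times $t_\nu\to t$ with
$\sup h_\nu(\cdot,t_\nu)>\delta$. The derivatives of the functions
$h_\nu(\cdot,t_\nu)$ lie in $[0,K]$ and vanish outside a fixed bounded interval.
By the Arzel\`a--Ascoli theorem, a further subsequence converges uniformly to a
nondecreasing $K$-Lipschitz function $h_\infty$, which rises from $0$ to at least
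$\delta$. If $(\zeta,h_\infty(\zeta),t)\notin\Gamma$, then for large $\nu$ the
functions $\varphi_\nu$ vanish on a fixed neighborhood of this point, so
$h_\infty$ is constant near $\zeta$. By Step~1, this holds for all but finitely
many $\zeta$. Being continuous, $h_\infty$ is constant, a contradiction.

\smallskip
\emph{Step 3. Rotation by $\psi=\chi\,h(z,t)$ makes all links of the isotopy
exposed.}

By the choice of $\delta$ we obtain an isotopy, and its ends are unchanged. By
\eqref{rot},
$$
\tilde\mu=\mu+r^2\chi'h+r^2\chi z'\,\frac{\partial h}{\partial\zeta}.
$$
The last term is nonnegative. Where $\chi'\ne0$ we have $z'\le c$, hence
$\mu\ge m-c>m/2>|r^2\chi'h|$. So $\tilde\mu>0$ outside $V$. In particular, all bad
points of the new isotopy are ascending. If $p\in V$ is shadowed in the new
isotopy, then $\partial h/\partial\zeta=K$ at its height and time, by Step~2. Now
\eqref{K} gives
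$$
\tilde\mu=\mu+Kr^2z'\ge\mu+z'>0
$$
at $p$, so $p$ is no longer bad. Thus every bad point of the new isotopy is free.
\end{proof}

\begin{proof}[Proof of Theorem]
Suppose that two braids define transversally isotopic links. By
Lemma~\ref{expose}, their geometric representatives are joined by an isotopy of
exposed links. By Lemma~\ref{separate}, they are joined by an isotopy of
pre-braids. By Lemma~\ref{prebraid}, they are equivalent.

Conversely, we have already seen that conjugate braids define transversally
isotopic links. Given $b\in B_n$, represent it by a geometric braid $L$ whose
$n$th string crosses the initial ray along an ascending arc $J$ of the kind used
in the proof of Lemma~\ref{braiding}(i). Compress $z$ to make $L$ transversal.
The arc $J$ is closer to the axis than the rest of $L$, so it is a patch. Adding a
full turn on $J$ gives a braiding of $L$ which represents $b\sigma_n$. By
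Lemma~\ref{braiding}(ii), it is transversally isotopic to $L$.
\end{proof}

\begin{example}
The requirement that bad points ascend is what excludes negative moves. Consider
an isotopy which has $\mu>0$ away from one passage through the axis, given near
$s=\tau=0$ by the plane curves of \cite[Definition 1]{OS}:
$$
w=(\tau-3s^2)+i(\tau s-s^3),\qquad z=\pm s,\qquad \tau=t-\tfrac12 .
$$
Here $\mu=\tau^2+3s^4$, so there is a single bad point, and it is not shadowed.
For $\tau>0$ the projection has a loop around the origin, with a crossing at
$s^2=\tau$. If $z=s$, this is an isotopy of pre-braids and the crossing is
positive. If $z=-s$, the bad point descends and the crossing is negative. In that
case the braids before and after the passage are not equivalent, because
equivalence preserves the exponent sum minus the number of strings.
\end{example}

\end{document}
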